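\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\ord}{\underline{\operatorname{ord}}_{\rm loc}}
\makeatletter \@namedef{subjclassname@2020}{\textup{2020}
Mathematics Subject Classification} \makeatother

\begin{document}
\title[A minimum principle and doubling]
{Poincar\'e inequalities, a minimum principle and doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L15; Secondary 46E30, 46E36}
\keywords{Poincar\'e inequalities, doubling measures,
rearrangement-invariant spaces, minimum principle, exponential weight}

\begin{abstract}
We give a short proof of Mart\'{\i}n's theorem that, for measures of
bounded lower local dimension, the testing \((X,L^1)\)-Poincar\'e
inequality forces doubling if and only if \(L\log L\) does not embed
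in \(X\). Doubling is obtained by minimizing \(\mu(B(x,t))/t^s\) over
an interval of radii, with no differentiation of the volume and no
iteration over scales. Sharpness in each \(\mathbb R^n\) is obtained
from the weight \(e^{x_1}\) by integrating along segments, with no
isoperimetric inequality, coarea formula or approximation. The same
minimum principle also gives Mart\'{\i}n's criterion in terms of the
lower local order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In what follows, a metric measure space \((\Omega,d,\mu)\) is a metric
space with a nonatomic Borel measure that is positive and finite on
balls. Balls are open. If \(B=B(x,r)\), then \(r_B=r\),
\(\sigma B=B(x,\sigma r)\), \(\mu_B=\mu|_B/\mu(B)\) and
\(f_{B,\mu}=\int f\,d\mu_B\). The measure is doubling, with constant
\(C_D\), if \(\mu(2B)\leq C_D\mu(B)\) for all balls \(B\).

When the measure is doubling, a Poincar\'e inequality gains
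integrability on its left-hand side (see
\cite[Theorem~5.1]{HajlaszKoskela}). Korobenko, Maldonado and Rios
\cite{KMR}, for Sobolev inequalities, and Alvarado and Haj\l asz
\cite{AH}, for Poincar\'e inequalities, showed that a gain of a power
implies doubling in turn. Some gain is necessary (see
\cite[Example~4]{AH}). Logarithmic gains were treated in Orlicz spaces
in \cite{Korobenko,HeikkinenKarak}, and in rearrangement-invariant
(r.i.) spaces in \cite{MartinOrtiz}. Mart\'{\i}n \cite{Martin} recently
located the threshold, in terms of the following
inequality.\footnote{The norms and the notion of upper gradient are
recalled in Section~\ref{sec:pre}.}

\begin{definition}[{\cite[Definition~1(ii)]{Martin}}]
Given an r.i.\ space \(X\) on \((0,1)\), the testing
\((X,L^1)\)-Poincar\'e inequality holds on \((\Omega,d,\mu)\) if, for
some \(C_P>0\) and \(\sigma\geq1\),
\begin{equation}
\label{eq:PI}
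\|f-f_{B,\mu}\|_{X(B,\mu_B)}
\leq C_P\,\frac{r_B}{\mu(B)}\int_{\sigma B}g\,d\mu
\end{equation}
whenever \(B\) is a ball, \(f\) is bounded and Lipschitz, and \(g\) is
an upper gradient of \(f\).
\end{definition}

Two quantities enter the answer. They are the lower local dimension of
\(\mu\) and a growth function attached to \(X\):
\[
\underline d_\mu(x)=\liminf_{r\downarrow0}
\frac{\log\mu(B(x,r))}{\log r},
\qquad
U_X(t)=t\,\|\chi_{(0,1/t)}\|_X,\quad t\geq1.
\]
Our purpose is to give a simpler proof of the main theorem of
\cite{Martin}.

\begin{theorem}[{\cite[Theorem~1]{Martin}}]
\label{thm:main}
For every r.i.\ space \(X\) on \((0,1)\) and every \(n\geq1\), the four
conditions below are equivalent.
\begin{enumerate}
\item[\rm (i)] \(L\log L(0,1)\not\hookrightarrow X\).
\item[\rm (ii)] Whenever \((\Omega,d,\mu)\) satisfies \eqref{eq:PI} and
\(\underline d_\mu\in L^\infty(\Omega,\mu)\), the measure \(\mu\) is
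doubling, with a constant determined by \(C_P\), \(X\) and
\(\|\underline d_\mu\|_{L^\infty}\) alone.
\item[\rm (iii)] \(\sup_{t\geq2}U_X(t)/\log t=\infty\).
\item[\rm (iv)] Whenever \(w\in L^1_{\rm loc}(\mathbb R^n)\) is
positive almost everywhere and \(w\,dx\) satisfies \eqref{eq:PI} for
the Euclidean distance, the measure \(w\,dx\) is doubling.
\end{enumerate}
\end{theorem}

The proof gives the doubling constant \(10^s\) in (ii), where
\(s\geq1\) is any number such that
\(s>\|\underline d_\mu\|_{L^\infty}\) and \(U_X(2^s)>(8C_P+4)s\).

In \cite{Martin}, doubling is reached by differentiating the volume of
balls and deriving a recursion between the doubling ratios at
consecutive dyadic scales. A second iteration supplies the small scales
from which the recursion starts. We replace these steps by one
observation. Suppose that \(\rho\) minimizes \(\mu(B(x,t))/t^s\) over
\([\rho/2,2\rho]\). Then \(B(x,\rho)\) has at most \(2^{-s}\) times the
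mass of its double, and at least half of its mass lies at depth
\(\rho/(2s)\) or more. A single test function shows that this is
impossible for \(s\) as above. The minimum over a long interval of radii
must therefore lie near an endpoint. The bound on the local dimension
excludes the left endpoint, and a minimum near the right endpoint is a
doubling inequality.

For sharpness, \cite{Martin} uses Gaussian measures. The required
\(L\log L\) inequality is deduced there from Bobkov's isoperimetric
inequality for log-concave measures \cite{Bobkov}, through the coarea
formula and an approximation argument. We use instead the weight
\(e^{x_1}\), and join each point of a ball by segments to a translate of
the ball lying in the direction in which the weight grows. Only the
definition of an upper gradient and Tonelli's theorem are then needed to
estimate the oscillation.

The second theorem of \cite{Martin} concerns the lower local order
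\[
\ord\mu(x)=\liminf_{r\downarrow0}
\frac{\log\log(1/\mu(B(x,r)))}{\log(1/r)}.
\]
It follows from the same minimum principle, with \(t^s\) replaced by
\(t^s\exp(-\delta t^{-\beta})\).

\begin{theorem}[{\cite[Theorem~2]{Martin}}]
\label{thm:order}
Suppose that \(U_X(t)/\log t\to\infty\) as \(t\to\infty\) and that
\((\Omega,d,\mu)\) satisfies \eqref{eq:PI}. Then the conditions
\[
\text{\rm (i) \(\mu\) is doubling,}\qquad
\text{\rm (ii) }\underline d_\mu\in L^\infty(\Omega,\mu),\qquad
\text{\rm (iii) }\ord\mu\in L^\infty(\Omega,\mu)
\]
are equivalent, and under any of them the doubling constant is
determined by \(C_P\) and \(X\) alone.
\end{theorem}

Several ingredients are borrowed. From \cite{Martin} we keep the idea of
working at one level where \(U_X\) exceeds a large multiple of the
logarithm, and the passage from a dense set of centers to all centers.
Lemma~\ref{lem:embedding} is \cite[Lemma~1]{Martin}, with the same
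classical argument, and Lemma~\ref{lem:radial} is a derivative-free
counterpart of \cite[Lemma~3]{Martin}. Radial test functions are the
standard way to get volume bounds from Sobolev inequalities (see
\cite{Carron,KMR,AH}). Selecting a radius by comparing the volume with a
power recalls Gromov's choice of balls in \cite{Gromov}. Averaging over
segments is the classical route to the Euclidean Poincar\'e inequality
(see \cite[Lemma~7.16]{GT}), and Lemma~\ref{lem:interp} is an elementary
estimate of the kind used in Yano's extrapolation \cite{Yano}.

Our example satisfies \eqref{eq:PI} with \(\sigma=6\) and a constant
depending on \(n\), which is all that Theorem~\ref{thm:main} requires.
The dimension-free inequality with \(\sigma=1\) for log-concave measures,
and its infinite-dimensional versions, are separate results of
\cite{Martin}. They are neither used nor reproved here.

Section~\ref{sec:pre} fixes notation and records two facts about
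\(L\log L\). Section~\ref{sec:prep} contains the radial estimate, the
minimum principle and the example. The two theorems are deduced in
Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Background and notation}

We write \(V_x(t)=\mu(B(x,t))\), and \(|E|\) for Lebesgue measure. A
Borel function \(g\geq0\) is an upper gradient of \(f\) if
\(|f(y)-f(z)|\leq\int_\gamma g\,ds\) for each rectifiable curve
\(\gamma\) from \(y\) to \(z\).

As in \cite{Martin}, an r.i.\ space \(X\) is a Banach function space on
\((0,1)\) with the Fatou property, whose norm depends only on the
decreasing rearrangement and satisfies \(\|1\|_X=1\). On a ball \(B\) we
use the lattice norm \(\|h\|_{X(B,\mu_B)}=\|h^*\|_X\), where \(h^*\) is
the decreasing rearrangement of \(h\) with respect to \(\mu_B\). The
fundamental function \(\phi_X(p)=\|\chi_{(0,p)}\|_X\) is nondecreasing,
and \(\phi_X(p)/p\) is nonincreasing (see \cite[Chapter~2]{BS}). Thus
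\(U_X\) is nondecreasing, \(U_X(t)\leq t\), and
\(\phi_X(p/2)\geq\phi_X(p)/2\).

On a nonatomic probability space \((E,\nu)\) we give \(L\log L\) the norm
\begin{equation}
\label{eq:LlogL}
\|h\|_{L\log L}=\int_0^1h^*(u)\log\frac1u\,du
=\int_0^\infty\varphi\bigl(\nu\{|h|>\tau\}\bigr)\,d\tau,
\qquad \varphi(p)=p\log\frac ep,
\end{equation}
with \(\varphi(0)=0\). It is equivalent to the Orlicz norm (see
\cite[Chapter~4, Section~6]{BS}). It also equals
\(\int_0^1u^{-1}\sup_{\nu(F)=u}\int_F|h|\,d\nu\,du\), so Minkowski's
integral inequality holds for it by Tonelli's theorem.

\subsection{Auxiliary lemmas}

\begin{lemma}
\label{lem:embedding}
We have \(\sup_{t\geq2}U_X(t)/\log t<\infty\) if and only if there is a
constant \(A\) such that \(\|h\|_X\leq A\|h\|_{L\log L}\) for all \(h\).
\end{lemma}

\begin{proof}
Since \(U_X\leq2\) on \([1,2]\), the supremum is finite exactly when
\(\phi_X\leq A\varphi\) on \((0,1]\) for some \(A\). This is the stated
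inequality for characteristic functions. It extends to nonnegative
simple functions: if \(h=\sum c_j\chi_{E_j}\) with \(c_j>0\) and nested
sets \(E_j\), then
\[
\|h\|_X\leq\sum c_j\phi_X(|E_j|)\leq A\sum c_j\varphi(|E_j|)
=A\|h\|_{L\log L}.
\]
The Fatou property gives the general case.
\end{proof}

\begin{lemma}
\label{lem:interp}
For every \(\lambda\geq0\) and every measurable \(h\) on \((E,\nu)\),
\[
\|h\|_{L^1}\leq\|h\|_{L\log L}
\leq\lambda\|h\|_{L^1}+e^{-\lambda}\|h\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The concave function \(\varphi\) lies below its tangent at
\(e^{-\lambda}\), so \(p\leq\varphi(p)\leq\lambda p+e^{-\lambda}\) on
\([0,1]\). Insert this in the last integral of \eqref{eq:LlogL}, which
extends only over \(0<\tau<\|h\|_{L^\infty}\).
\end{proof}

\section{Preparatory results for the main theorems}
\label{sec:prep}

\subsection{A radial estimate and a minimum principle}

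Fix a center \(x\in\Omega\) and write \(V=V_x\). The Poincar\'e
inequality enters the proof of doubling only through the next lemma.

\begin{lemma}[Radial estimate]
\label{lem:radial}
Assume \eqref{eq:PI}, and put \(K=8C_P+4\). If \(s\geq1\), \(\rho>0\),
and \(V(t)\geq(t/\rho)^sV(\rho)\) for \(\rho/2\leq t\leq\rho\), then
\[
U_X\bigl(V(2\rho)/V(\rho)\bigr)\leq Ks.
\]
\end{lemma}

\begin{proof}
The function \(f=(\rho-d(x,\cdot))_+\) is bounded and \(1\)-Lipschitz,
and \(g=\chi_{B(x,\rho)}\) is an upper gradient of it. Indeed, let
\(\gamma\) run from \(y\) to \(z\), where \(f(y)\geq f(z)\). Let \(z'\)
be the first point of \(\gamma\) outside \(B(x,\rho)\), or \(z'=z\) if
there is none. Then \(f(z')\leq f(z)\), and so
\(f(y)-f(z)\leq d(y,z')\leq\int_\gamma g\,ds\).

Put \(B=B(x,2\rho)\) and \(p=V(\rho)/V(2\rho)\). Since
\(0\leq f_{B,\mu}\leq\rho p\), inequality \eqref{eq:PI} gives
\[
\|f\|_{X(B,\mu_B)}\leq(2C_P+1)\rho p.
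\]
On the other hand, \(f\geq\rho/(2s)\) on the ball of center \(x\) and
radius \((1-\frac1{2s})\rho\). By the hypothesis and Bernoulli's
inequality, this ball has \(\mu_B\)-measure at least
\((1-\frac1{2s})^sp\geq p/2\). Hence
\[
\|f\|_{X(B,\mu_B)}\geq\frac{\rho}{2s}\,\phi_X(p/2)
\geq\frac{\rho}{4s}\,\phi_X(p).
\]
The two bounds together give \(U_X(1/p)=\phi_X(p)/p\leq Ks\).
\end{proof}

We call \(\rho>0\) a \emph{central minimum} of a function \(F\) on
\((0,\infty)\) if \(F(t)\geq F(\rho)\) for all \(t\in[\rho/2,2\rho]\).

\begin{lemma}[Minimum principle]
\label{lem:min}
Let \(m:(0,\infty)\to(0,\infty)\) be continuous and increasing. Suppose
that \(F=V/m\) has no central minimum and that
\(\limsup_{t\downarrow0}V(t)/m(2t)=\infty\). Then
\[
\frac{V(R)}{V(r)}\leq\frac{m(2R)}{m(r)},\qquad 0<r\leq R.
\]
\end{lemma}

\begin{proof}
Choose \(\varepsilon\in(0,r)\) with
\(V(\varepsilon)/m(2\varepsilon)>F(r)\). Balls are open, so the
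nondecreasing function \(V\) is left-continuous, hence lower
semicontinuous. Therefore \(F\) attains its minimum over
\([\varepsilon,2R]\) at some \(\rho\). On \([\varepsilon,2\varepsilon]\)
we have \(F\geq V(\varepsilon)/m(2\varepsilon)>F(r)\), so
\(\rho>2\varepsilon\). As \(\rho\) is not a central minimum, we must
have \(\rho>R\). Consequently \(V(R)/m(2R)\leq F(\rho)\leq F(r)\).
\end{proof}

\subsection{The logarithmic endpoint}

\begin{proposition}[The exponential weight]
\label{prop:exp}
The measure \(d\mu=e^{x_1}dx\) on \(\mathbb R^n\) is not doubling.
Nevertheless, for every ball \(B\), every bounded Lipschitz function
\(f\) and every upper gradient \(g\) of \(f\),
\begin{equation}
\label{eq:exp}
\|f-f_{B,\mu}\|_{L\log L(B,\mu_B)}
\leq10\cdot2^n(n+3)\,\frac{r_B}{\mu(B)}\int_{6B}g\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
Translation by a vector \(v\) multiplies \(\mu\) by \(e^{v_1}\). Hence
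\[
\mu(B(0,2r))\geq\mu(B(re_1,r))=e^r\mu(B(0,r)),
\]
and \(\mu\) is not doubling. For the same reason, it suffices to prove
\eqref{eq:exp} for \(B=B(0,r)\). All norms below are taken on
\((B,\mu_B)\). Set
\[
J=\frac1{\mu(B)}\int_{6B}g\,d\mu,\qquad
B'=B(3re_1,r),\qquad D=B(3re_1,2r).
\]
We may assume that \(J<\infty\). Every \(v\in D\) satisfies \(v_1>r\) and
\(|v|<5r\). In particular, \(B+tD\subset6B\) for \(0<t<1\).

Let \(c\) be the Lebesgue average of \(f\) over \(B'\). For \(x\in B\) we
have \(B'-x\subset D\), and \(|D|=2^n|B'|\). The upper gradient
inequality on the segments \([x,x+v]\) therefore gives
\begin{equation}
\label{eq:segments}
|f(x)-c|\leq\frac1{|B'|}\int_D|f(x)-f(x+v)|\,dv
\leq5\cdot2^nr\int_0^1G_t(x)\,dt,
\end{equation}
where
\[
G_t(x)=\frac1{|D|}\int_Dg(x+tv)\,dv
=\frac1{t^n|D|}\int_{x+tD}g(z)\,dz.
\]

Each of these two expressions gives a bound for \(G_t\). For \(v\in D\),
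\[
\int_Bg(x+tv)\,d\mu(x)=e^{-tv_1}\int_{B+tv}g\,d\mu\leq e^{-tr}\mu(B)J,
\]
so the first gives \(\|G_t\|_{L^1}\leq e^{-tr}J\). Next, \(z_1>-r\) for
\(z\in B+tD\), and \(\mu(B)\leq e^r|D|\), so the second gives
\[
\|G_t\|_{L^\infty}\leq\frac{e^r\mu(B)J}{t^n|D|}\leq e^{2r}t^{-n}J.
\]
Lemma~\ref{lem:interp} with \(\lambda=2r+n\log(1/t)\) now yields
\[
\|G_t\|_{L\log L}\leq\bigl(2re^{-tr}+n\log(1/t)+1\bigr)J.
\]
The integral of the right-hand side over \(0<t<1\) is at most
\((n+3)J\), whatever the value of \(r\). By \eqref{eq:segments} and
Minkowski's inequality,
\[
\|f-c\|_{L\log L}\leq5\cdot2^n(n+3)\,rJ.
\]
Finally, \(|f_{B,\mu}-c|\leq\|f-c\|_{L^1}\leq\|f-c\|_{L\log L}\), so
replacing \(c\) by \(f_{B,\mu}\) costs at most a factor \(2\).
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Lemma~\ref{lem:embedding} shows that (i) and (iii) are equivalent. We
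prove (iii)\(\Rightarrow\)(ii)\(\Rightarrow\)(iv)\(\Rightarrow\)(i).

\smallskip
(iii)\(\Rightarrow\)(ii). The quotient \(U_X(t)/\log t\) is unbounded on
\([2,\infty)\) and bounded on its bounded subsets. We may thus choose
\(s\geq1\), depending only on \(C_P\), \(X\) and
\(\|\underline d_\mu\|_{L^\infty}\), such that
\[
s>\|\underline d_\mu\|_{L^\infty}
\qquad\text{and}\qquad U_X(2^s)>Ks.
\]

Let \(y\) be a point with \(\underline d_\mu(y)<s\). For some \(s'<s\) we
have \(V_y(t)\geq t^{s'}\) along a sequence \(t\downarrow0\), so
\(\limsup_{t\downarrow0}V_y(t)/(2t)^s=\infty\). Moreover,
\(V_y(t)/t^s\) has no central minimum. Indeed, at such a point \(\rho\)
the hypothesis of Lemma~\ref{lem:radial} would hold together with
\(V_y(2\rho)\geq2^sV_y(\rho)\), and this would give \(U_X(2^s)\leq Ks\).
Lemma~\ref{lem:min} with \(m(t)=t^s\) therefore shows that
\begin{equation}
\label{eq:growth}
V_y(R)\leq(2R/r)^s\,V_y(r),\qquad 0<r\leq R.
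\end{equation}

Almost every point is such a \(y\), so every ball \(B(x,r/2)\) contains
one. Hence
\begin{equation}
\label{eq:doubling}
V_x(2r)\leq V_y(5r/2)\leq10^s\,V_y(r/2)\leq10^s\,V_x(r).
\end{equation}

\smallskip
(ii)\(\Rightarrow\)(iv). Let \(d\mu=w\,dx\). By Lebesgue's
differentiation theorem, \(V_x(r)/r^n\) has a finite positive limit as
\(r\downarrow0\) for almost every \(x\). Thus \(\underline d_\mu=n\)
almost everywhere, and (ii) applies.

\smallskip
(iv)\(\Rightarrow\)(i). If \(L\log L(0,1)\hookrightarrow X\), then
\(\|h\|_{X(B,\mu_B)}\leq A\|h\|_{L\log L(B,\mu_B)}\) on every ball, with
\(A\) the norm of the embedding. By Proposition~\ref{prop:exp}, the
non-doubling measure \(e^{x_1}dx\) satisfies \eqref{eq:PI}, so (iv)
fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}

\begin{proof}
If \(\mu\) is doubling, then \(V_x(2^{-j})\geq C_D^{-j}V_x(1)\), and so
\(\underline d_\mu\leq\log_2C_D\) everywhere. If
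\(\underline d_\mu(x)<\infty\), then \(\log(1/V_x(t))=O(\log(1/t))\)
along a sequence \(t\downarrow0\), and so \(\ord\mu(x)=0\). This proves
(i)\(\Rightarrow\)(ii)\(\Rightarrow\)(iii).

For each \(\beta>0\), choose \(s_\beta\geq1\) such that
\(U_X(2^k)>4^\beta Kk\) for all real \(k\geq s_\beta\). We claim that
\eqref{eq:growth} holds with \(s=s_\beta\) whenever
\(\ord\mu(y)<\beta\). Fix \(\delta>0\), and put
\[
m(t)=t^s\exp(-\delta t^{-\beta}),\qquad
\kappa(t)=\frac{t\,m'(t)}{m(t)}=s+\delta\beta t^{-\beta}.
\]
For some \(\beta'\in(0,\beta)\) we have \(V_y(t)\geq\exp(-t^{-\beta'})\)
along a sequence \(t\downarrow0\), so
\(\limsup_{t\downarrow0}V_y(t)/m(2t)=\infty\). Suppose that \(\rho\) is a
central minimum of \(V_y/m\), and let \(k=\kappa(2\rho)\geq s\). Since
\(k\leq\kappa\leq4^\beta k\) on \([\rho/2,2\rho]\),
\[
\frac{V_y(2\rho)}{V_y(\rho)}\geq\frac{m(2\rho)}{m(\rho)}\geq2^k,
\qquad
\frac{V_y(t)}{V_y(\rho)}\geq\frac{m(t)}{m(\rho)}
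\geq\Bigl(\frac t\rho\Bigr)^{4^\beta k}
\quad(\rho/2\leq t\leq\rho).
\]
Lemma~\ref{lem:radial} gives \(U_X(2^k)\leq4^\beta Kk\), contrary to the
choice of \(s_\beta\). Hence Lemma~\ref{lem:min} applies, and the claim
follows on letting \(\delta\downarrow0\) in its conclusion.

Now assume (iii), and let \(y\) be a point of finite lower local order.
The claim, used with any \(\beta>\ord\mu(y)\), shows that
\(\underline d_\mu(y)<\infty\). Thus \(\ord\mu(y)=0\), and we may use the
claim again with \(\beta=1\). So \eqref{eq:growth} holds with \(s=s_1\)
for almost every \(y\). By \eqref{eq:doubling}, \(\mu\) is doubling with
constant \(10^{s_1}\), which depends only on \(C_P\) and \(X\).
\end{proof}

\end{document}
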